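# A stability rule for vortex solitons of all charges in topological disclination lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:** A stability rule is proved for thresholdless vortex solitons on the core of a strongly dimerized $\mathcal C_N$ disclination lattice, for every $N\ge3$ and every charge $0<m<N/2$. Charges $m<N/4$ are stable in focusing media and charges $m>N/4$ in defocusing media. For the opposite sign of nonlinearity, stability is lost at an explicit power. The marginal charge $m=N/4$ is stable for both signs. The rule holds on any compact part of the topological gap, except at narrow bulk resonances, where a bound of sharp order on the growth rate is obtained. It is established for the coupled-mode equations and for the continuous Schrödinger equation with well-separated Gaussian waveguides.

**Keywords:** Vortex solitons; Topological disclination lattices; Spectral stability; Negative coupling

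## 1 Introduction

A vortex soliton on a ring of waveguides can be destroyed by azimuthal perturbations, and its charge decides whether this happens. In ordinary rings and lattices with focusing nonlinearity, high charges are stable and low charges are not [1–3]. On a ring this follows from the modulational instability of discrete plane waves [4]. On square lattices it was analyzed near the anticontinuum limit in [5], where a phase step of $\pi/2$ required higher-order calculations.

Disclinations in higher-order topological insulators trap modes inside a spectral gap [6,7]. Huang, Shang, Kartashov and Ye [8] found numerically that vortex solitons bifurcate from these modes for $N=4,5,7,8$. For $N=5$ the usual stability pattern was reversed, and for $N=4$ the vortex was stable for both signs of nonlinearity. They suggested that the finite gap is responsible. Kireev et al. [9] observed the $\mathcal C_5$ charge-one soliton, and related states have been computed in disclination quasicrystals and fractals [10,11]. All these stability results concern particular arrays. To our knowledge, no criterion for general $N$ and $m$, and no proof, has been given.

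This work provides both. The reversal occurs because the core waveguides interact through dimers, and this interaction is negative inside the gap. For $m=N/4$ its leading effect cancels, and two fourth-order terms stabilize the vortex for either sign of nonlinearity. Several ingredients are known in other settings: negative mediated coupling [12], stability controlled by unexcited intermediate sites [13], oscillatory instabilities of gap solitons [14], and multiple-well reduction [15,16]. The new results are Theorems 1 and 2.

## 2 Disclination lattices

Take a $60^\circ$ sector of a triangular lattice of hexagonal cells, with its apex at a cell center. Glue $N$ copies together and discard the apex cell. Each cell contains six waveguides, joined into a hexagon by *weak bonds*. Waveguides that face each other across a cell boundary are joined by a *strong bond* and form a *pair*.

Only the $N$ waveguides $A_j$, $j\in\mathbb Z_N$, that face the hole have no partner. They form the *core*, and all others form the *bulk*. The two neighbors of $A_j$ are $B_j^\pm$, and the pair $(B_j^+,B_{j+1}^-)$ is called a *bridge*. The lattice is invariant under the rotation $j\to j+1$ and under the reflection $S$ that fixes $A_0$. A *sample* is a finite symmetric set consisting of the core, the bridges and any further whole pairs.

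The continuous model of [8], for a sample with waveguides at the points $Lx_i$, is

$$i\Psi_z=-\tfrac12\nabla^2\Psi-\sum_iV(x-Lx_i)\Psi-g|\Psi|^2\Psi,\qquad V(x)=pe^{-|x|^2/w^2},\tag{1}$$

where $g=+1$ is focusing and $g=-1$ is defocusing. Its coupled-mode version, on a sample or on the infinite lattice, is

$$i\psi_z=-h\psi-g|\psi|^2\psi,\qquad h=D+\varepsilon W+\delta P.\tag{2}$$

Here $D$ and $W$ are the adjacency matrices of the strong and weak bonds, and $P$ projects on the core. The parameter $|\delta|\le1/2$ is an optional detuning of the core. Identical waveguides correspond to $\delta=0$.

For Eq. (1) we assume that the $x_i$ have the symmetries of the lattice and satisfy the following condition.

**(G)** All pairs have length $d_2$, and all other distances exceed $d_2$. The only nearest neighbors of $A_j$ are $B_j^\pm$, at a distance $d_1<3d_2/2$. Core points are more than $2d_1-d_2$ apart.

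For $m=N/4$ we need in addition:

**(G′)** $d_1<5d_2/4$, no weak bond is shorter than $d_1$, and points not joined by a bond are more than $4d_1-3d_2$ apart.

The undistorted $N=6$ lattice satisfies (G) for $1<d_1/d_2<3/2$. Both conditions can be met for any $N$ and any sample. For instance, put the $3N$ innermost points on a circle with $d_1/d_2$ close to $1$, and keep each remaining pair at least $3d_2/2$ from all other points.

Let $\beta_*$ and $\chi$ be the top eigenvalue and normalized mode of $\frac12\nabla^2+V$. With $\mathbf e$ a unit vector, define

$$t(\rho)=\int V(x)\chi(x)\chi(x-\rho\mathbf e)\,dx,\quad T=t(Ld_2),\quad \varepsilon=\frac{t(Ld_1)}{T},\quad \Gamma=\int\chi^4dx.$$

Supplementary Section 1 reduces Eq. (1) to a lattice problem with a matrix $h$ and remainders of size $\mu$. In both models $h$ is real and symmetric and commutes with the lattice symmetries. Its core (c) and bulk (b) blocks satisfy, in operator norm,

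$$h_{bb}=D+O(\eta),\quad h_{bc}=\varepsilon\,(K+O(\eta)),\quad h_{cc}=\delta+O(\eta\varepsilon^2),\qquad \varepsilon\le\eta,\quad\mu\le\eta\varepsilon^2,\tag{3}$$

where $K$ joins $A_j$ to $B_j^\pm$. For Eq. (2), $\eta=\varepsilon$ and $\mu=0$. For Eq. (1), $\delta=0$ and $\eta=e^{-cL}$ with some $c>0$. The two models can therefore be treated together.

## 3 Linear disclination modes

Fix $b\in(1/2,1)$, as close to the band edge $1$ as desired, and put $r=(1-b)/4$. For Eq. (2), all constants depend only on $N$ and $b$. For Eq. (1), they may also depend on $p$, $w$ and the $x_i$.

For small $\eta$, the resolvent $R(\beta)=(\beta-h_{bb})^{-1}$ is holomorphic and uniformly bounded within distance $3r$ of $[-b,b]$. Cauchy's estimates thus allow us to differentiate the expansions below.

For $k\in(2\pi/N)\mathbb Z$, let $a_k$ be the core vector with components $e^{ijk}$. It induces the bulk field $y_k(\beta)=R(\beta)h_{bc}a_k$. Since $(\beta-D)^{-1}=(\beta+D)/(\beta^2-1)$,

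$$y_k(B_j^\pm)=-\varepsilon\,\frac{\beta+e^{\pm ik}}{1-\beta^2}\,e^{ijk}+O(\eta\varepsilon),\tag{4}$$

and the rest of $y_k$ has norm $O(\eta\varepsilon)$. The effective core matrix $\Sigma=h_{cc}+h_{cb}Rh_{bc}$ is a symmetric circulant. By (4), its eigenvalue on $a_k$ is

$$\Sigma_k(\beta)=\delta+2J\,(\beta+\cos k)+O(\eta\varepsilon^2),\qquad J(\beta)=-\frac{\varepsilon^2}{1-\beta^2}.\tag{5}$$

Thus $J$ is the coupling between neighboring core waveguides, and **it is negative in the gap**.

For each $k$, the equation $\beta=\Sigma_k(\beta)$ has exactly one root in $[-b,b]$. This gives $N$ disclination modes. With $\theta=2\pi m/N$, the mode of charge $m$ has the eigenvalue

$$\beta_m=\delta-2\varepsilon^2\,\frac{\delta+\cos\theta}{1-\delta^2}+O(\eta\varepsilon^2).$$

The remaining spectrum of $h$, called the *bulk spectrum*, lies within $O(\eta)$ of $\pm1$. For Eq. (2) it lies within $2\varepsilon$ of $\pm1$, because $\|W\|\le2$.

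## 4 Vortex solitons in disclination lattices

A vortex soliton of charge $m$ is a solution $\phi e^{i\beta z}$ of finite power $U=\|\phi\|^2$ that is nonzero on the core and gains the phase $\theta$ under rotation by $2\pi/N$. It is *stable* if the linearized equation has only real frequencies $\omega$. Its *growth rate* is $\sup|\operatorname{Im}\omega|$.

Let $\mathcal R$ be the set of midpoints $(E+E')/2$, where $E$ and $E'$ range over the bulk spectrum. A soliton is *resonant* if $\operatorname{dist}(\beta,\mathcal R)\le C\varepsilon^2U$, with $C$ as in the theorem below.

**Theorem 1.** *Let $N\ge3$ and $0<m<N/2$. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, Eq. (2) has the following properties on the infinite lattice and on every sample.*

*(a) For each $\beta\in[-b,b]$ with $\beta\ne\beta_m$, there is a charge-$m$ vortex soliton for $g=\operatorname{sign}(\beta-\beta_m)$. These solitons form two smooth branches that start at the linear mode. The power $U=N|\beta-\beta_m|(1+O(\varepsilon^2))$ increases strictly along each branch, and only a fraction $O(\varepsilon^2)$ of it lies outside the core.*

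*(b) If $g\cos\theta>0$, every nonresonant soliton on the branch is stable.*

*(c) If $m=N/4$ and $g\delta\ge0$, every nonresonant soliton on the branch is stable. For $\delta=0$ this covers both signs of $g$.*

*(d) If $g\cos\theta<0$, put*

$$U_c=\frac{N\varepsilon^2}{1-\delta^2}\,|\cos\theta|\Big(1-\cos\frac{2\pi}N\Big).$$

*The soliton is unstable if $U>(1+C\varepsilon)U_c$. It is stable if $U<(1-C\varepsilon)U_c$ and it is nonresonant.*

*(e) If nonresonance is dropped from any of these stability statements, the growth rate is at most $C\varepsilon^2U$. No soliton with $|\beta|\ge3\varepsilon$ is resonant.*

**Theorem 2.** *Let $p,w>0$, and let a sample satisfy (G). For all large $L$, Eq. (1) has charge-$m$ vortex solitons with propagation constant $\beta_*+T\beta$ and power $(T/\Gamma)U$. They satisfy (a), (b), (d) and (e) with $\delta=0$, with growth rates measured in units of $T$, and with $C\varepsilon$ and $3\varepsilon$ replaced by $C\eta$.*

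*If (G′) also holds and $m=N/4$, then for each fixed $b_0>0$ and all large $L$, the solitons with $b_0\le|\beta|\le b$ are stable for both signs of $g$.*

For Eq. (2) on a sample of $n$ waveguides with $\delta=0$, the resonant values of $\beta$ lie in at most $n^2$ intervals of length $O(\varepsilon^3)$. Supplementary Section 3 shows that resonant instabilities do occur, and that the order of the bound in (e) is attained.

A small detuning removes the resonances. Choose $g$ with $g\cos\theta\ge0$ and set $\delta=4g\varepsilon$. Then the whole branch has $|\beta|\ge3\varepsilon$. Hence, even on the infinite lattice, **every charge $0<m<N/2$ has a family that is stable from zero power up to $|\beta|=b$**.

We prove the two theorems together.

**Existence.** Write $\phi=|s|^{1/2}f$ with $g=\operatorname{sign}s$, where $f=a_\theta$ on the core and $f=y$ in the bulk. Put $\tilde f=Sf$ and consider

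$$(h-\beta)f+sf^2\tilde f=0\tag{6}$$

among fields that gain the phase $\theta$ under rotation. For Eq. (1) there is an additional holomorphic term $O(\mu|s|)$ with the same symmetries. We allow complex $|s|<3$ and complex $\beta$ within $r$ of $[-b,b]$.

The bulk part of (6) reads $y=y_\theta+sR\,y^2\tilde y+O(\mu|s|)$. This is a contraction on a ball of radius $O(\varepsilon)$. Its solution is holomorphic in $(\beta,s)$ and satisfies $y=y_\theta+O(|s|(\varepsilon^3+\mu))$. For real parameters $\overline{Sy}$ is also a solution, so uniqueness gives $\tilde f=\bar f$. Then (6) is the stationary equation.

By rotation symmetry, the core part of (6) is a single scalar equation, which is real for real parameters. Taking its bilinear product with $a_{-\theta}/N$ gives

$$\beta-\Sigma_\theta(\beta)=s(1+I_4)+O(|s|(\varepsilon^6+\mu)),\qquad I_4=\frac1N\sum y_\theta^2\,y_{-\theta}^2=O(\varepsilon^4).\tag{7}$$

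Sums without an index run over the bulk. For $\beta\in[-b,b]$, Eq. (7) has a unique real solution $s(\beta)\in(-2,2)$, with $s(\beta_m)=0$ and $s'=1+O(\varepsilon^2)$. Moreover $U=|s|(N+O(\varepsilon^2))$, and the $O(\varepsilon^2)$ term has derivative $O(\varepsilon^2)$. This proves (a).

**Linearization.** Perturbing $f$ by $ue^{i\omega z}+\bar ve^{-i\bar\omega z}$ gives

$$\mathcal L(\omega)\binom uv=\begin{pmatrix}h-\beta-\omega+2sf\tilde f&sf^2\\ s\tilde f^2&h-\beta+\omega+2sf\tilde f\end{pmatrix}\binom uv=0.\tag{8}$$

For Eq. (1) there is an additional term $O(\mu|s|)$, holomorphic and with the same symmetries. In both models the soliton is a relatively compact perturbation of a self-adjoint problem, so the nonreal spectrum consists of eigenvalues. These satisfy $|\omega|\le C$. This is immediate for Eq. (2) and is shown in Supplementary Section 1 for Eq. (1).

**Frequencies $|\omega|\ge r$.** Let $\omega$ be a nonreal eigenvalue. The scalar product of the eigenvalue equation with $(u,v)$ shows that $\omega(\|u\|^2-\|v\|^2)$ is real. We may therefore take $\|u\|=\|v\|=1$, up to $O(\mu)$ in the case of Eq. (1).

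By (7), $\delta-\beta+2s=s+O(\varepsilon^2)$. The two equations at each core site thus form a system with determinant $-\omega^2+O(\varepsilon^2)$ and right-hand side $O(\varepsilon)$. Hence $Pu$ and $Pv$ are $O(\varepsilon)$.

Let $Q$ be the spectral projection of $h$ on its bulk spectrum. The off-diagonal block of $h$ is $O(\varepsilon)$, and its diagonal blocks have separated spectra. So $Q=1-P+O(\varepsilon)$, and $\|Qu\|,\|Qv\|\ge1/2$.

The terms of (8) containing $f$ are $O(|s|\varepsilon)$ on the core and $O(|s|\varepsilon^2)$ in the bulk. Applying $Q$ therefore gives

$$\|(h-\beta-\omega)Qu\|+\|(h-\beta+\omega)Qv\|=O(\varepsilon^2|s|).$$

Since $h$ is self-adjoint, both $\beta+\omega$ and $\beta-\omega$ lie within $O(\varepsilon^2U)$ of the bulk spectrum. Consequently $|\operatorname{Im}\omega|\le C\varepsilon^2U$ and the soliton is resonant.

For Eq. (2), the points of $\mathcal R$ lie in $[-2\varepsilon,2\varepsilon]$ or within $2\varepsilon$ of $\pm1$. For Eq. (1), replace $2\varepsilon$ by $O(\eta)$. This proves (e) as far as $|\omega|\ge r$ is concerned. It remains to examine $|\omega|<r$, where nonresonance will not be used.

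**Frequencies $|\omega|<r$.** The bulk block of (8) is now invertible. By rotation symmetry, its Schur complement splits into $2\times2$ blocks $M_q(\omega)$, $q\in(2\pi/N)\mathbb Z_N$, acting on the vectors $(a_{\theta+q},0)$ and $(0,a_{q-\theta})$. Expand the bulk inverse to first order in the $O(s\varepsilon^2)$ bulk potential, and use (7) to eliminate $\beta$ from the diagonal. The result is

$$M_q=\begin{pmatrix}s+X&s\\ s&s+Y\end{pmatrix}+s\,(G-I_4)+O(|s|(\varepsilon^6+\mu)),\tag{9}$$

$$X=\Sigma_{\theta+q}(\beta+\omega)-\Sigma_\theta(\beta)-\omega,\qquad Y=\Sigma_{\theta-q}(\beta-\omega)-\Sigma_\theta(\beta)+\omega.$$

With $y_k^\pm=y_k(\beta\pm\omega)$, the matrix $G=O(\varepsilon^4)$ has the entries

$$G_{11}=\frac2N\sum y_\theta y_{-\theta}\,y^+_{\theta+q}y^+_{-\theta-q},\qquad G_{22}=\frac2N\sum y_\theta y_{-\theta}\,y^-_{q-\theta}y^-_{\theta-q},$$

$$G_{12}=G_{21}=\frac1N\sum y_\theta^2\,y^+_{-\theta-q}y^-_{q-\theta}.$$

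For the lattice, the remainders in (7) and (9) are $O(|s|^2\varepsilon^6)$.

For real $\beta,s,\omega$, the matrix $M_q$ is Hermitian. It is also real, because $S$ combined with complex conjugation commutes with $\mathcal L$ and fixes every $a_k$.

Equations (5) and (9) give $\det M_q=-\omega^2+O(\varepsilon^2)$. By Rouché's theorem, $\det M_q$ has exactly two zeros in $|\omega|<r$, and both satisfy $|\omega|\le C_1\varepsilon$. They are either real or complex conjugate. Since $\det M_q(\pm r)<0$, we obtain:

> **(∗)** If $\det M_q(\omega)>0$ for some real $|\omega|<r$, both zeros are real.

For $q=0$, the phase mode $(f,-\bar f)$ gives the zero $\omega=0$, so both zeros are real. From now on $q\ne0$.

**Charges $m\ne N/4$.** For $|\omega|\le C_1\varepsilon$, Eqs. (5) and (9) give

$$M_q=\begin{pmatrix}s+\Lambda_q+\Omega_q-\omega&s\\ s&s+\Lambda_q-\Omega_q+\omega\end{pmatrix}+O(\eta\varepsilon^2),\tag{10}$$

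where

$$\Lambda_q=-2J\cos\theta\,(1-\cos q),\qquad \Omega_q=-2J\sin\theta\sin q.$$

The displayed matrix has the eigenvalues $\Lambda_q+s\pm\sqrt{s^2+(\omega-\Omega_q)^2}$. At $\omega=\Omega_q$ they equal $\Lambda_q$ and $\Lambda_q+2s$. Suppose both numbers exceed in modulus the norm of the remainder in (10).

- If they have the same sign, $M_q(\Omega_q)$ is definite. Both zeros are then real by (∗).
- If they have opposite signs, the two eigenvalues only move further from zero as real $\omega$ leaves $\Omega_q$. So $M_q$ is invertible for all real $|\omega|\le C_1\varepsilon$, and both zeros are nonreal.

Because $J<0$, $\Lambda_q$ has the sign of $\cos\theta$, and $|\Lambda_q|$ is of exact order $\varepsilon^2$. If $g\cos\theta>0$, the first case holds for all $q$ and all powers. This proves (b).

If $g\cos\theta<0$, note that $|\Lambda_q|$ is smallest at $q=\pm2\pi/N$. The first case holds for all $q$ when $2|s|<|\Lambda_{2\pi/N}|-O(\eta\varepsilon^2)$. The second holds for $q=2\pi/N$ when $2|s|>|\Lambda_{2\pi/N}|+O(\eta\varepsilon^2)$. For $s=O(\varepsilon^2)$ we have $\beta=\delta+O(\varepsilon^2)$, so $N|\Lambda_{2\pi/N}|/2=U_c(1+O(\varepsilon^2))$. This proves (d).

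**Charge $m=N/4$.** Now $\Lambda_q=0$, and fourth-order terms decide. Supplementary Section 2 shows that $\Sigma$ couples non-neighboring core sites only at order $\eta\varepsilon^4$. Under (G′) we also have $\mu\le\eta\varepsilon^4$. Let $\sigma_0=\delta+O(\varepsilon^2)$ and $\sigma_1=J+O(\eta\varepsilon^2)$ be the diagonal and nearest-neighbor entries of $\Sigma$. Then

$$X=\sigma_0(\beta+\omega)-\sigma_0(\beta)-2\sigma_1(\beta+\omega)\sin q-\omega+O(\eta\varepsilon^4),$$

$$Y=\sigma_0(\beta-\omega)-\sigma_0(\beta)+2\sigma_1(\beta-\omega)\sin q+\omega+O(\eta\varepsilon^4).$$

By Rouché's theorem, the two diagonal entries of $M_q$ coincide at exactly one point,

$$\omega_*=-2\sigma_1(\beta)\sin q+O(\varepsilon^4).$$

This point is holomorphic in $(\beta,s)$ and real for real parameters. Put $\lambda_q=M_{11}-M_{12}$ at $\omega_*$. Then

$$\det M_q(\omega_*)=\lambda_q\big[\lambda_q+2s(1+O(\varepsilon^4))\big].$$

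By (∗), it suffices to prove $g\lambda_q>0$. From (9),

$$\lambda_q=\tfrac12(X+Y)+s\big[\tfrac12(G_{11}+G_{22})-G_{12}-I_4\big]+O(\eta\varepsilon^4).$$

The first term comes from the dependence of the coupling on $\beta$. Up to $O(\eta\varepsilon^4)$,

$$\tfrac12(X+Y)=-2\sigma_1'\,\omega_*\sin q=4JJ'\sin^2q=\frac{8\varepsilon^4\beta\sin^2q}{(1-\beta^2)^3}.$$

The second term comes from the Kerr effect in the bridges. Equation (4) gives, in units of $\varepsilon^4/(1-\beta^2)^4$ and up to $O(\eta)$,

$$\tfrac12(G_{11}+G_{22})=4(1+\beta^2)^2,\qquad I_4=2(1+\beta^2)^2,$$

$$G_{12}=\sum_\pm(\beta\pm i)^2(\beta^2-1\mp2i\beta\cos q)=2(1-\beta^2)^2+8\beta^2\cos q.$$

Altogether,

$$\lambda_q=8\varepsilon^4\left[\frac{\beta\sin^2q}{(1-\beta^2)^3}+\frac{s\beta^2(1-\cos q)}{(1-\beta^2)^4}\right]+O(\eta\varepsilon^4).\tag{11}$$

For $\delta=0$ we have $s=\beta+O(\varepsilon^2)$. When $|\beta|\ge b_0$, the bracket therefore has the sign of $g$ and is bounded away from zero. This completes Theorem 2.

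For the lattice, Supplementary Section 2 uses the sublattice symmetry to prove that, when $g\delta\ge0$:

- $g\beta>0$ and $|s|\le2|\beta|$;
- the remainder in (11) is $O(\varepsilon^5|\beta|)$ for every $q$;
- for $q=\pi$ it is $O(\varepsilon^5|s|\beta^2)$.

The leading term of $g\lambda_q$ is at least $8\varepsilon^4|\beta|\sin^2q$ for $q\neq\pi$, and at least $16\varepsilon^4|s|\beta^2$ for $q=\pi$. Hence $g\lambda_q>0$ down to zero power. This proves (c) and completes Theorem 1. ∎

**Comparison with reported results.** Above $U_c$, the rule agrees with all six $\mathcal C_4$ and $\mathcal C_5$ families of [8]. It also agrees with [9], where only $m=1$ is stable in focusing $\mathcal C_5$ and $\mathcal C_7$ arrays. Those arrays have $d_1/d_2\ge1.6$, so they lie outside (G), and the comparison is qualitative.

Some $\mathcal C_7$ and $\mathcal C_8$ results in the supplement of [8] do not follow the rule. An example is the instability of the focusing $\mathcal C_8$ vortex with $m=1$. A direct coupling $\tau=O(\varepsilon^2)$ between neighboring core waveguides replaces $J$ by $J+\tau$ in (10), and restores the conventional rule if it makes this sum positive and of order $\varepsilon^2$. That is a possible explanation, which we have not verified for those arrays.

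## 5 Conclusion and outlook

The stability of strongly dimerized disclination vortices has been determined for every symmetry order and every charge $0<m<N/2$. The sign of $g\cos(2\pi m/N)$ selects the stable branch, the other branch becomes unstable at the power $U_c$, and the charge $N/4$ is stable on both branches. The negative coupling (5) gives a precise form to the suggestion in [8] that the finite gap causes the reversal.

The results concern spectral stability, and $\varepsilon_0$ is not computed. For the undetuned infinite lattice with $|\beta|<3\varepsilon$, the stability statements give only the growth bound $O(\varepsilon^3)$. Exact stability in that interval, nonlinear stability, and weak dimerization remain open.

## Supplementary Material

### 1, Reduction of the continuous model

**Linear problem.** Write $\beta_*=\kappa^2/2>0$. The mode $\chi$ is positive and radial, with $\chi\asymp(1+|x|)^{-1/2}e^{-\kappa|x|}$. The rest of the single-waveguide spectrum lies below $\beta_*-2c_0$ for some $c_0>0$. Since $V$ is Gaussian, $t(\rho)\asymp\rho^{-1/2}e^{-\kappa\rho}$, and so $\varepsilon\asymp e^{-\kappa L(d_1-d_2)}$.

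Let $V_i$ and $\chi_i$ be the translates to $Lx_i$, and let $H=\frac12\nabla^2+\sum_iV_i$. Put $\nu=L^{C}e^{-\kappa Ld_2}$ with $C$ large, and $\mu=\nu^2/T$. We have

$$(H-\beta_*)\chi_i=\sum_{k\ne i}V_k\chi_i=O(\nu),\qquad\langle\chi_i,\chi_j\rangle=\delta_{ij}+O(\nu).$$

For $k\ne i,j$, the Cauchy–Schwarz inequality gives $\langle\chi_j,V_k\chi_i\rangle=O(\nu^2)$. Hence $\langle\chi_j,(H-\beta_*)\chi_i\rangle=t_{ij}+O(\nu^2)$, where $t_{ij}=t(L|x_i-x_j|)$ for $i\ne j$ and $t_{ii}=0$.

Next, take a quadratic partition of unity adapted to discs of radius $Ld_2/2$ about the waveguides. The IMS localization error is $O(L^{-2})$. On each disc, $H$ differs from the single-waveguide operator by $o(1)$, and on the exterior piece the potential is $o(1)$. A unit vector orthogonal to all $\chi_i$ remains orthogonal to them up to $o(1)$ after localization. Thus $H\le\beta_*-c_0$ on such vectors.

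Let $\Pi$ be the spectral projection of $H$ above $\beta_*-c_0$. By the min–max principle its rank is at most the number of waveguides. The spectral theorem gives $\|(1-\Pi)\chi_i\|_{H^2}=O(\nu)$, so the $\Pi\chi_i$ form a basis of its range.

Orthonormalize this basis by the inverse square root of its Gram matrix. This yields real functions $e_i=\chi_i+O(\nu)$ in $H^2$, which are permuted by the symmetries. With $\hat H=(H-\beta_*)/T$,

$$h_{ij}:=\langle e_i,\hat He_j\rangle=\frac{t_{ij}}T+O(\mu),\qquad\frac1\Gamma\int e_ie_je_ke_l\,dx=\delta_{ij}\delta_{jk}\delta_{kl}+O(\mu).\tag{12}$$

Up to a power of $L$, $\mu$ equals $e^{-\kappa Ld_2}$. So $\mu/\varepsilon^2$ is exponentially small when $d_1<3d_2/2$, and $\mu/\varepsilon^4$ is exponentially small when $d_1<5d_2/4$. The remaining inequalities in (G) now give (3), with $\eta=e^{-cL}$ and $c$ small. Under (G′), $h$ differs by $O(\eta\varepsilon^4)$ from $D$ plus a matrix of size $O(\varepsilon)$ supported on the weak bonds.

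**Stationary problem.** The substitution $\Psi=(T|s|/\Gamma)^{1/2}Fe^{i(\beta_*+T\beta)z}$ leads to

$$(\hat H-\beta)F+\frac s\Gamma F^2\,SF=0,$$

where $SF$ stands for $\bar F$ as in (6). Write $F=\sum_if_ie_i+\zeta$ with $\Pi\zeta=0$.

The operator $(\beta-\hat H)^{-1}(1-\Pi)$ has norm $O(T)$ from $L^2$ to $H^2$, and $H^2(\mathbb R^2)$ is an algebra. For bounded $f$, the equation for $\zeta$ is therefore a contraction. Its solution $\zeta=O(T|s|)$ is holomorphic in $(f,\beta,s)$ and respects the symmetries. Projecting on the $e_i$ and using (12) gives (6) with a remainder $O(\mu|s|)$.

**Spectral problem.** The linearization is (8) with $h$ replaced by $\hat H$ and $f$ by $\Gamma^{-1/2}F$, which is uniformly bounded. A nonreal eigenvalue has $\|u\|=\|v\|$. Both $\beta\pm\omega$ then lie within $O(1)$ of the spectrum of $\hat H$, which is contained in $(-\infty,2]$. Hence $|\omega|\le C$.

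For such $\omega$, the block on the range of $1-\Pi$ has an inverse of norm $O(T)$, because $\hat H\le-c_0/T$ there. The off-diagonal blocks are $O(|s|)$. The components of an eigenfunction in that range are thus $O(T)$, and eliminating them adds a term $O(T|s|^2)$. Together with (12), this gives (8) with a remainder $O(\mu|s|)$. Taking a Schur complement preserves holomorphy, the symmetries, and Hermiticity for real parameters.

### 2, Estimates for the charge N/4

**Distant core sites.** Expand $R(\beta)$ in powers of $h_{bb}-D$. The operator $(\beta-D)^{-1}$ links a waveguide only to itself and its partner. An entry of $\Sigma$ between non-neighboring core sites is thus a sum over bulk walks between two different bridges.

A weak bond in the bulk that leaves the bridge between cells $j$ and $j+1$ ends on a pair joining one of these cells to the outer cell that touches both. Different bridges have different outer cells. So two bridges are not adjacent and have no common neighboring pair, and every such walk contains at least three weak bonds.

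Adding the two bonds to the core shows that the entry is $O(\varepsilon^5)$. Under (G′), the same count gives $O(\eta\varepsilon^4)$.

**Sublattice symmetry.** Consider Eq. (2) with $\theta=\pi/2$. Regard $(\beta,s)$ as independent variables, with $\delta(\beta,s)$ defined by (7).

Since $N$ is even, the lattice is bipartite. Let $\Xi=\pm1$ be the sublattice sign, with $\Xi(A_j)=(-1)^j$. The operator $Z=S\Xi$ anticommutes with $D+\varepsilon W$ and maps $a_k$ to $a_{\pi-k}$. In particular it fixes $a_\theta$. Uniqueness in (6) gives

$$Zf(\beta,s)=f(-\beta,-s),\qquad\delta(-\beta,-s)=-\delta(\beta,s).$$

In particular, $\Sigma_\theta(\beta)-\delta$ is odd in $\beta$, and hence is $O(\varepsilon^2\beta)$. Equation (7) becomes

$$\beta(1+O(\varepsilon^2))=\delta+s(1+O(\varepsilon^4)).$$

If $g\delta\ge0$, it follows that $g\beta>0$ and $|s|\le2|\beta|$.

Conjugating (8) by $Z$ gives $M_q(\beta,s,\omega)=-M_{-q}(-\beta,-s,-\omega)$. Conjugating by the map $(u,v)\mapsto(Sv,Su)$ gives

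$$M_{-q}(\beta,s,-\omega)=\sigma_xM_q(\beta,s,\omega)\sigma_x,\qquad\sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{13}$$

Therefore $\omega_*$ is even and $\lambda_q$ is odd under $(\beta,s)\to(-\beta,-s)$. The remainder in (11) is holomorphic, odd, and $O(\varepsilon^5)$ on the complex domain. By Cauchy's estimates it is $O(\varepsilon^5(|\beta|+|s|))$.

**The sector $q=\pi$.** Here (13) gives $\omega_*=0$. At this point $X=Y=0$ exactly, because $\theta\pm\pi\equiv-\theta$ modulo $2\pi$. So $\lambda_\pi/s$ is holomorphic and even. By (9), its value at $s=0$ for real $\beta$ is

$$\frac1N\sum\big(|y_\theta|^4-y_\theta^4\big).$$

At $\beta=0$ we have $y_\theta=Zy_\theta=\Xi\bar y_\theta$. Thus $y_\theta$ is real on one sublattice and imaginary on the other, and the sum vanishes.

The remainder in (11), divided by $s$, is then even, holomorphic, $O(\varepsilon^5)$, and zero at the origin. Hence the remainder is $O(\varepsilon^5|s|(\beta^2+s^2))$. With $|s|\le2|\beta|$, this gives the estimates used in Section 4.

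### 3, Resonant instability

Take Eq. (2) on the smallest sample, which consists of the core and the bridges. Let $\delta=0$ and $\cos\theta\ne0$. On fields of charge $m$, with coordinates $(A_0,B_0^+,B_0^-)$, the eigenvalues of $h$ solve

$$E^3-(1+2\varepsilon^2)E-2\varepsilon^2\cos\theta=0.$$

They are $\beta_m=-2\varepsilon^2\cos\theta+O(\varepsilon^4)$ and $E_\pm=\pm1+O(\varepsilon^2)$, with $E_++E_-=-\beta_m$. Choose the normalized eigenvectors for $E_\pm$ to satisfy $S\Phi_\pm=\bar\Phi_\pm$. Up to $O(\varepsilon^2)$, they are

$$\Phi_+=\tfrac1{\sqrt2}\big(2\varepsilon\cos\tfrac\theta2,\;e^{i\theta/2},\;e^{-i\theta/2}\big),\qquad\Phi_-=\tfrac1{\sqrt2}\big(2\varepsilon\sin\tfrac\theta2,\;ie^{i\theta/2},\;-ie^{-i\theta/2}\big).$$

For $\beta=O(\varepsilon^2)$ we have $f=(1,-\varepsilon e^{i\theta},-\varepsilon e^{-i\theta})+O(\varepsilon^3)$. The sum of $f^2\bar\Phi_+\bar\Phi_-$ over the three sites is real and equals $\xi=2\varepsilon^2\sin\theta+O(\varepsilon^3)$.

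Restrict (8) to the sector $q=0$ and to $|\omega-1|\le1/4$. Eliminate all directions except $(\Phi_+,0)$ and $(0,\bar\Phi_-)$. The eliminated block has a bounded inverse and is coupled to these vectors at order $s\varepsilon=O(\varepsilon^3)$. What remains is

$$\begin{pmatrix}\alpha_+-\omega&s\xi\\ s\xi&\alpha_-+\omega\end{pmatrix}+O(\varepsilon^6),\qquad\alpha_\pm=E_\pm-\beta+O(\varepsilon^4),$$

where $\alpha_\pm$ are real, independent of $\omega$, and continuous in $\beta$.

By the intermediate value theorem, $\alpha_++\alpha_-=0$ at some $\beta=\varepsilon^2\cos\theta+O(\varepsilon^4)$. There $s=3\varepsilon^2\cos\theta+O(\varepsilon^4)$, so this soliton lies on the branch $g\cos\theta>0$. The determinant equals

$$-(\omega-\alpha_+)^2-s^2\xi^2+O\big(\varepsilon^6(|\omega-\alpha_+|+\varepsilon^4)\big).$$

Rouché's theorem gives zeros within $\varepsilon^5$ of $\alpha_+\pm i|s\xi|$. Their imaginary parts have modulus

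$$3\varepsilon^4|\sin2\theta|\,(1+O(\varepsilon))=\frac{2\sin\theta}N\,\varepsilon^2U\,(1+O(\varepsilon)).$$

Thus nonresonance cannot be omitted from Theorem 1(b), and the bound in (e) has the optimal order.
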